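\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\AAA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\dual{\vee}
\def\calA{\mathcal{A}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calT{\mathcal{T}}
\def\Xbar{\overline{X}}
\def\Ybar{\overline{Y}}
\def\red{\mathrm{red}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
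\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The weight defect in $p$-adic ``Weil II''}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weil II bounds from above the weights of Frobenius on the compactly supported
cohomology of an overconvergent $F$-isocrystal. We bound the total amount by
which these weights can fall short, in terms of the rank and the wild
ramification. The bound holds on any variety over a finite field. Given a
suitable normal crossings compactification, we identify the best constant as
a Chern number. On affine space we also prove a converse, which determines,
up to scale, all possible tables of weights.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{How far can the weights drop?}
\label{subsec:intro}

Let $X$ be a variety (separated scheme of finite type) of dimension $n$ over
$\FF_q$, and fix $\iota: \overline{\QQ}_p \cong \CC$. Let $\calE$ be an
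overconvergent $F$-isocrystal on $X$ of rank $r$, $\iota$-pure of weight $w$.
By Kedlaya's $p$-adic Weil II \cite[Theorem~6.6.2]{ked}, each eigenvalue of
Frobenius on the rigid cohomology $H^i_c(X,\calE)$ has weight $w+i-j$ for
some integer $j \geq 0$. We call $j$ the \emph{defect} of the eigenvalue.
Weil II does not say how many eigenvalues have positive defect, nor how large
their defects are. The purpose of this paper is to supply this information.

Choose a compactification $\Xbar$ of $X$ and an effective Cartier divisor $D$
with support $\Xbar \setminus X$. For real $b>1$, we say that $\calE$ has
\emph{breaks bounded by $bD$} if for every smooth curve $C$ mapping to $X$
and every point $z$ missing from $C$, the breaks of the local monodromy of
$\calE|_C$ at $z$ are at most $b \ord_z(D)$. For instance, let $H$ be the
hyperplane at infinity of $\AAA^n$. Then the Dwork isocrystal $\calL_f$ of a
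polynomial $f$ of degree $d \geq 2$ has breaks bounded by $dH$.

Let $N_{ij}$ be the number of eigenvalues of defect $j$ on $H^i_c(X,\calE)$.
For $X = \AAA^n$ and breaks bounded by $bH$, our result reads
\begin{equation} \label{eq:affine}
\sum_{i,j} (1+bj)\,(b-1)^{i-n}\, N_{ij} \;\leq\; r\,(b-1)^n.
\end{equation}
For example, $\calL_{xyz}$ on $\AAA^3$ has $N_{3,1}=1$ and $N_{4,0}=2$, and
both sides equal $8$. The inequality admits a converse
(Theorem~\ref{thm:converse}). For rational $b$, the only conditions on the
nonnegative rational numbers $N_{ij}/r$, for $n \leq i \leq 2n$, are
\eqref{eq:affine} and the purity of $H^{2n}_c$. In particular, no coefficient
with $n \leq i<2n$ can be increased.

The main theorem (Theorem~\ref{thm:main}) extends \eqref{eq:affine} to mixed
coefficients and to other varieties. Suppose that $\Xbar$ is smooth and that
$D$ is very ample, with strict normal crossings support and multiplicities
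prime to $p$. Then $(b-1)^n$ is replaced by the Chern number
\[
c_n\bigl(\Omega^1_{\Xbar}(\log D_{\red})(bD)\bigr),
\]
and this constant is optimal for every $b>1$. For any smooth affine variety
of degree $\delta$, the optimal constant is $\delta b^n + O(b^{n-1})$. For an
arbitrary variety and $b \geq 2$, we obtain
\[
\sum_j j N_{ij} = O\bigl(r\, b^{\min\{i,\,2n-i\}-1}\bigr).
\]
Thus the sum of all the defects is $O(rb^{n-1})$, although the cohomology can
have dimension of order $rb^n$. In this sense Weil II is asymptotically an
equality.

\subsection{Earlier work on weights}

Kedlaya's theorem is the analogue of Deligne's \cite{deligne}. Abe and Caro
\cite{ac} made it relative, by constructing a theory of weights stable under
the six operations. The realizability hypothesis of \cite{ked} was removed
through Abe's Langlands correspondence \cite{abe} and the subsequent work of
Abe--Esnault \cite{ae} and Kedlaya \cite{kedcomp}, which also produced
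$\ell$-adic companions. We use all of these results. They retain the
one-sided conclusion $j \geq 0$. Multiplicities of weights have been computed
in special situations, notably for nondegenerate exponential sums by Denef
and Loeser \cite{dl}.

The closest general results known to us concern $\ell$-adic Betti numbers.
Hu and Teyssier \cite{ht} prove that
$\sum_j N_{ij} = O(rb^{\min\{i,2n-i\}})$, and Wan and Zhang \cite{wz} give
explicit bounds for exponential sums. Such estimates do not distinguish one
weight from another, and our bound for the defects is smaller by a power of
$b$. Our proofs apply equally to lisse $\ell$-adic sheaves. As far as we
know, the bounds on defects are new there too, even for $\calL_f$.

\subsection{The approach}

Following Katz \cite{katzweil}, Kedlaya proves Weil II on the affine line by
twisting until the cohomology becomes pure, and then degenerating. We measure
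what is lost in this degeneration. An eigenvalue of defect $j>0$ comes from a
unipotent block of size $j$ at infinity. A twist of break $b$ converts that
block into a contribution $bj$ to the Swan conductor, and this accounts for
the factor $1+bj$. The key observation is that the left side of
\eqref{eq:affine}, divided by the rank of the twist, cannot decrease under
such a twist, even for a mixed complex. We can therefore twist in one
variable at a time. To handle all values of $b$, we use twists of large rank
and fractional break.

This leaves us with the Euler characteristic of a generic twist, which we
compute by Laumon's stationary phase \cite{laumon}. The answer has the shape
of the formulas of Kato \cite{kato} and Saito \cite{saito} for clean
ramification, though we prove it directly. Several devices in this part are
borrowed. Twisting by a dominant Artin--Schreier sheaf and pulling back
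radicially both appear in \cite{ht}, where the latter is credited to Saito.
Comparison with the generic member of a family is used in \cite{wz}. Our tame
covers are a variant of Kawamata's \cite{kawamata}.

\subsection{Loose ends}

Unlike \cite{ked}, this paper is not purely $p$-adic, since Euler
characteristics are computed on $\ell$-adic companions. Without a
compactification of the kind described above, we do not determine the best
constant exactly. We prove the converse only on affine space, and we say
nothing about the $p$-adic valuations of the eigenvalues.

\subsection{Structure of the paper}

Chapter~\ref{sec:formalism} collects the results we take from the
literature. Chapter~\ref{sec:twist} studies the effect of twisting on
weights, and Chapter~\ref{sec:euler} computes the Euler characteristic of a
generic twist. The main theorems are stated and proved in
Chapter~\ref{sec:main}.

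\section{Overview of the formalism}
\label{sec:formalism}

From now on, ``isocrystal'' means overconvergent $F$-isocrystal with
coefficients in $\overline{\QQ}_p$. The weight of an eigenvalue $\alpha$ of
the $q$-power Frobenius is $\wt(\alpha) = 2\log_q|\iota(\alpha)|$. Weights
are unchanged by finite extension of $\FF_q$, and we make such extensions
freely. A \emph{general} parameter is an $\overline{\FF}_q$-point of a
suitable dense open set.

\subsection{Weights and the Fourier transform}

We use the six operations for holonomic arithmetic $\calD$-modules with
Frobenius structure on quasiprojective varieties \cite{ac}, \cite{abe},
written in the notation of sheaves. Thus objects of the heart are called
\emph{perverse}. An isocrystal $\calE$ on a smooth variety of dimension $n$
is placed so that $\calE[n]$ is perverse; its cohomology in this formalism is
its rigid cohomology, compatibly with Frobenius \cite{abefrob}. Besides base
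change, duality, excision, and the projection and K\"unneth formulas, we need
the following facts.

\begin{enumerate}
\item[(F1)] Perverse objects have finite length. On a dense open set, the
cohomology objects of a complex are isocrystals. If $f$ is affine and
quasi-finite, then $f_!$ preserves perversity. If $P$ is perverse on an
affine variety, then $H^i_c(P)=0$ for $i<0$. See \cite[\S 1]{ac}.

\item[(F2)] Every simple perverse object is pure \cite{ae}, \cite{kedcomp}.
The functor $f_!$ preserves weights $\leq w$, while proper pushforward and
intermediate extension preserve purity. If a complex has weights $\leq w$,
then the constituents of its $i$-th perverse cohomology have weights
$\leq w+i$. See \cite[\S 4]{ac}.

\item[(F3)] Let $\calF$ be an isocrystal on a curve, pure of weight $w$, and
let $z$ be a missing point. The intermediate extension of $\calF[1]$ has
stalk $H^0_{\loc,z}(\calF)[1]$ at $z$, where $H^0_{\loc,z}$ denotes the local
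horizontal sections \cite{ac}. This space has one eigenvalue, of weight
$w+1-k$, for each unipotent Jordan block of size $k$ in the local monodromy
\cite[proof of Proposition~6.4.4]{ked}. The Grothendieck--Ogg--Shafarevich
formula holds \cite[Theorem~4.4.1]{ked}.

\item[(F4)] On $\AAA^M$, the Fourier transform of a complex $K$ has stalk
$R\Gamma_c(K \otimes \calL_{\xi \cdot x})[M]$ at $\xi$. The transform
preserves perversity, and its square is pullback by $-1$ followed by the Tate
twist $(-M)$. See \cite{huyghe}, \cite[\S 4]{ac}.
\end{enumerate}
The $\ell$-adic counterparts are in \cite{deligne}, \cite{bbd},
\cite{laumon}, \cite{kedcomp}. We use the next lemma in both settings.

\begin{lemma} \label{lem:generic}
Let $Y$ be smooth affine of pure dimension $n$, let $\phi: Y \to \AAA^M$ be
quasi-finite, and let $\calF$ be an isocrystal or a lisse sheaf on $Y$. For
general $\xi$, the space $H^i_c(Y, \calF \otimes \calL_{\xi\cdot\phi})$
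vanishes unless $i=n$. If $\phi$ is finite and $\calF$ is pure of weight $w$,
then for $i=n$ it is pure of weight $w+n$.
\end{lemma}
\begin{proof}
The Fourier transform of $\phi_!\calF[n]$ is perverse, which gives the first
claim. The transform of a simple object is simple, hence pure. Its weight
goes up by at most $M$, and by exactly $2M$ when we transform twice. So the
transform raises all weights by exactly $M$, which gives the second claim.
\end{proof}

\subsection{Breaks}

Let $I$ be the inertia group at a point of a curve, and let $I'$ be an open
subgroup of index $e$. Recall from \cite[Chapter~IV]{serre} that
$I^s \cap I' = (I')^{\psi(s)}$ for a convex increasing function $\psi$ with
$\psi(0)=0$. Let $\beta$ be the largest break of the permutation
representation on $I/I'$. For $s > \beta$ we have $I^s \subseteq I'$, and
$\psi$ has slope $e$ there. Hence $e(s-\beta) \leq \psi(s) \leq es$. This has
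the following consequences.
\begin{enumerate}
\item[(B1)] Pullback along a map of curves multiplies the largest break by at
most the ramification index. (A radicial map does not change breaks.)
\item[(B2)] If a representation of $I'$ has breaks $\leq es$, then the
induced representation of $I$ has breaks $\leq s + \beta$.
\item[(B3)] Let $Q>1$ be a power of $p$, and let $\wp:\AAA^1 \to \AAA^1$ be
the finite \'etale map $u \mapsto u^Q-u$. At infinity we have $\beta=1$ and
$\psi(1+\sigma) = 1+Q\sigma$ for $\sigma>0$. So $\wp_*$ carries objects with
all breaks $1+Q\sigma$ to objects with all breaks $1+\sigma$.
\end{enumerate}

\subsection{Companions}

Fix a prime $\ell \neq p$ and an isomorphism
$\overline{\QQ}_p \cong \overline{\QQ}_\ell$. Every isocrystal on a smooth
variety has a \emph{companion}, that is, a direct sum of constant twists of
lisse $\overline{\QQ}_\ell$-sheaves with the same characteristic polynomials
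of Frobenius at all closed points \cite{ae}, \cite{kedcomp}. Conversely, on a
curve every lisse sheaf has a companion isocrystal \cite{abe}. (The
references treat irreducible objects with determinant of finite order; one
applies them to constant twists of the constituents.)

Companions have the same $L$-function, hence the same Euler characteristic.
Their individual Betti numbers are not known to agree, and we do not assume
that they do.

\section{Twisting and weights}
\label{sec:twist}

In this chapter, we reduce the estimation of defects to the computation of
one Euler characteristic.

\subsection{Twists of fractional break}

Let $Q>1$ be a power of $p$, let $a \geq 2$ be prime to $p$, and put
\[
\gamma = 1 + \frac{a-1}{Q}.
\]
We call such numbers $\gamma$ \emph{admissible}; they are dense in
$(1,\infty)$. For $t,\xi \in \overline{\FF}_q$, define
\[
\calG_{t,\xi} = \wp_*(\calL_{tu^a}) \otimes \calL_{\xi x}.
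\]
This is an isocrystal on the $x$-line, of rank $Q$ and pure of weight $0$.
The same formula defines an isocrystal on the $(x,t,\xi)$-space, and also its
companion.

\begin{lemma} \label{lem:nocancel}
For $t \neq 0$, all breaks of $\calG_{t,\xi}$ at $\infty$ equal $\gamma$. Let
$V$ be a local monodromy representation at $\infty$ with breaks
$s_1,\dots,s_r$. Then for all but finitely many $t$ and for all $\xi$, the
breaks of $V \otimes \calG_{t,\xi}$ are the numbers $\max\{s_k,\gamma\}$,
each repeated $Q$ times.
\end{lemma}
\begin{proof}
The first claim follows from (B3). With notation as there,
$I^\gamma = (I')^a$. The pullback $\wp^*\calG_{t,\xi}$ is the sum of the
characters $\calL_{t(u+v)^a + \xi\wp(u)}$ for $v \in \FF_Q$. Each differs
from $\calL_{tu^a}$ by a character of break less than $a$. So $I^\gamma$ acts
on $\calG_{t,\xi}$ through a single character $\eta_t$, and distinct $t$ give
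distinct $\eta_t$. Now exclude $t=0$ and those $t$ for which $\eta_t^{-1}$
occurs in $V$.
\end{proof}

These twists give a quick proof of a standard fact.

\begin{lemma} \label{lem:breaks}
An isocrystal on a smooth variety has breaks bounded by $bD$ if and only if
its companion does.
\end{lemma}
\begin{proof}
Since $b>1$, it suffices to show that companions on a curve $C$ have the same
breaks greater than $1$ at a missing point $z$. Shrink $C$ so that there is
another missing point. By Riemann--Roch, there is a function $y$ on $C$ with
a simple pole at $z$, whose poles at the other missing points have order
prime to $p$ and larger than all the breaks. Twist both objects by
$y^*\calG_{1,0}$, where $\gamma$ is not a break of either one. Comparing
Euler characteristics shows that the sum of $\max\{s,\gamma\}$ over the
breaks $s$ at $z$ is the same for both. These sums, as $\gamma$ varies,
determine the breaks greater than $1$.
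\end{proof}

\subsection{Monotonicity on the affine line}

Fix $b>1$. For a space $V$ on which Frobenius has weights $\leq w$, define
the \emph{mass}
\[
\|V\|_w = \sum_\alpha \bigl(1 + b(w - \wt(\alpha))\bigr),
\]
where $\alpha$ runs over the eigenvalues with multiplicity. Mass is
nonnegative and additive in short exact sequences. For a complex $K$ of
weights $\leq w$ on a variety $X$, put
\[
S_w(K) = \sum_i (b-1)^i\, \|H^i_c(X,K)\|_{w+i}.
\]
Then $S_w$ is subadditive in distinguished triangles, and
$S_w(K[-i]) = (b-1)^i S_{w+i}(K)$.

\begin{prop} \label{prop:line}
Suppose $\gamma \geq b$, and let $K$ be a complex on $\AAA^1$ of weights
$\leq w$. Then for all but finitely many $t$ and for all $\xi$,
\[
Q\, S_w(K) \leq S_w(K \otimes \calG_{t,\xi}).
\]
\end{prop}
\begin{proof}
Write $\calG = \calG_{t,\xi}$. First suppose that $K=P$ is simple perverse,
of weight $v \leq w$. In this case we also show that
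$H^i_c(P \otimes \calG) = 0$ for $i \neq 0$. Both claims are clear if $P$ has
finite support.

Otherwise $P$ is the intermediate extension of $\calF[1]$, for an irreducible
isocrystal $\calF$ of weight $v-1$ on an open set. Let $\overline{P}$ be the
intermediate extension to $\PP^1$. By excision and (F3), we have an exact
sequence
\begin{equation} \label{eq:four}
0 \to H^0(\calF) \to H^0_{\loc,\infty}(\calF) \to H^0_c(\AAA^1,P)
\to H^0(\PP^1,\overline{P}) \to 0,
\end{equation}
whose last term is pure of weight $v$. The only other cohomology is
$H^1_c(\AAA^1,P) \cong H^0(\calF^\dual)^\dual(-1)$. Put
\[
\chi = \dim H^0_c(P) - \dim H^1_c(P), \qquad \kappa = 1+b(w-v) \geq 1,
\]
and let $\rho$ be the sum of the sizes of the unipotent blocks of $\calF$ at
$\infty$.

Choose $t$ as in Lemma~\ref{lem:nocancel}. Then $\calF \otimes \calG$ is
totally wild at $\infty$, so neither it nor its dual has horizontal sections
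there. The description above applies also to $P \otimes \calG$, and shows
that its cohomology lies in degree $0$ and is pure of weight $v$. By the
Grothendieck--Ogg--Shafarevich formula, its dimension is
\[
Q\Bigl(\chi + \sum_s \max\{\gamma - s, 0\}\Bigr),
\]
where $s$ runs over the breaks of $\calF$ at $\infty$. At least $\rho$ of
these breaks are zero, so
\begin{equation} \label{eq:twisted}
S_w(P \otimes \calG) \geq Q\kappa(\chi + b\rho).
\end{equation}

If $\calF$ is constant, then $H^0_c(P)=0$, while $H^1_c(P)$ is pure of weight
$v+1$ and has dimension $\rho = -\chi$. Hence
$S_w(P) = (b-1)\kappa\rho = \kappa(\chi+b\rho)$. If $\calF$ is not constant,
then $H^0(\calF) = H^0(\calF^\dual) = 0$, so $H^1_c(P) = 0$. By
\eqref{eq:four} and (F3), each unipotent block of size $k$ contributes one
eigenvalue of weight $v-k$ to $H^0_c(P)$, and all other eigenvalues have
weight $v$. Hence
\[
S_w(P) = \kappa\chi + b\rho \leq \kappa(\chi + b\rho).
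\]
In both cases, \eqref{eq:twisted} gives the desired inequality.

Now let $K$ be arbitrary. By (F1) and (F2), it is a successive extension of
finitely many objects $P[-i]$, with $P$ a constituent of the $i$-th perverse
cohomology, of weight $\leq w+i$. Choose $t$ to work for all of them. By
subadditivity,
\[
Q\,S_w(K) \leq \sum_{i,P} (b-1)^i\, Q\, S_{w+i}(P)
\leq \sum_{i,P} (b-1)^i S_{w+i}(P \otimes \calG).
\]
Each $P \otimes \calG$ has cohomology only in degree $0$. So
$H^i_c(K \otimes \calG)$ is a successive extension of the spaces
$H^0_c(P \otimes \calG)$ belonging to the index $i$, and the last sum equals
$S_w(K \otimes \calG)$.
\end{proof}

\subsection{Twisting in all variables}
\label{subsec:mu}

Let $X$ be smooth affine of pure dimension $n$, and let
$\phi = (\phi_1,\dots,\phi_M): X \to \AAA^M$ be quasi-finite. For
$\omega = (t_k,\xi_k)_{k} \in \AAA^{2M}$, put
\[
\calT_\omega = \bigotimes_{k=1}^M \phi_k^* \calG_{t_k,\xi_k}.
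\]
Let $\calE$ be an isocrystal or a lisse sheaf on $X$. Apply (F1) and (F2) to
the pushforward of the family $\calE \otimes \calT_\omega$ to $\AAA^{2M}$. We
find a dense open set $\Omega$ on which the dimensions and weights of the
spaces $H^i_c(X, \calE \otimes \calT_\omega)$ are constant. Fixing the $t_k$
and using Lemma~\ref{lem:generic}, we see that these spaces vanish for
$i \neq n$. For $\omega \in \Omega$, define
\[
\mu(X,\calE) = Q^{-M} \dim H^n_c(X, \calE \otimes \calT_\omega)
= (-1)^n Q^{-M} \chi_c(X, \calE \otimes \calT_\omega).
\]
This depends on $\phi$, $a$ and $Q$. By the second expression, it is the same
for an isocrystal and its companion.

\begin{prop} \label{prop:reduce}
If $\phi$ is finite, $\calE$ is pure of weight $w$, and $\gamma \geq b$, then
\[
S_w(\calE) \leq (b-1)^n \mu(X,\calE).
\]
\end{prop}
\begin{proof}
Choose the pairs $(t_k,\xi_k)$ in succession. Let $\calE_k$ be the tensor
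product of $\calE$ with the first $k$ factors of $\calT_\omega$. By
Proposition~\ref{prop:line} for $K = \phi_{k!}\calE_{k-1}$ and the projection
formula, we have $Q\,S_w(\calE_{k-1}) \leq S_w(\calE_k)$ provided that $t_k$
avoids a finite set. This leaves us free to arrange that
$\omega \in \Omega$. Then $H^n_c(X,\calE_M)$ is pure of weight $w+n$ by
Lemma~\ref{lem:generic}, so $S_w(\calE_M) = (b-1)^n Q^M \mu(X,\calE)$.
\end{proof}

\section{An Euler characteristic formula}
\label{sec:euler}

In this chapter we compute $\mu$. We work over $\overline{\FF}_q$, and
$\calF$ denotes a lisse $\overline{\QQ}_\ell$-sheaf of rank $r>0$. For $Z$
smooth projective of pure dimension $n$, $B$ a strict normal crossings
divisor, and $\Lambda$ an $\RR$-divisor, put
\[
\theta(Z,B,\Lambda) = c_n\bigl(\Omega^1_Z(\log B)(\Lambda)\bigr)
= \sum_{k=0}^n c_k\bigl(\Omega^1_Z(\log B)\bigr)\cdot\Lambda^{n-k}.
\]
If $G$ is smooth and $B+G$ has strict normal crossings, the residue and
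conormal sequences for $G$ give
\begin{equation} \label{eq:adj}
\theta(Z,B+G,\Lambda) = \theta(Z,B,\Lambda) + \theta(G,B|_G,\Lambda|_G).
\end{equation}

\subsection{Stationary phase}

Let $Y$ be smooth affine of pure dimension $n$, and let $f$ be a function on
$Y$. We begin with the usual degeneration lemma.

\begin{lemma} \label{lem:degen}
For general $\lambda$, we have
$\dim H^n_c(Y,\calF) \leq \dim H^n_c(Y,\calF \otimes \calL_{\lambda f})$.
\end{lemma}
\begin{proof}
Let $K$ be the compactly supported pushforward of
$\calF \otimes \calL_{\lambda f}$ to the $\lambda$-line. By Artin vanishing,
$K$ lies in degrees $\geq n$ and in perverse degrees $\geq n+1$. So its
$n$-th cohomology sheaf has no sections with finite support, and the stalk at
$0$ injects into the generic stalk.
\end{proof}

Choose a compactification $\Ybar$ of $Y$, and extend
$\calF \otimes \calL_{\lambda f}$ by zero to $\Ybar \times \PP^1$. Let $\Psi$
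be its complex of nearby cycles at $\lambda = \infty$. By properness,
$R\Gamma(\Ybar,\Psi)$ is the compactly supported cohomology for generic
$\lambda$. Let $\nu(f)$ be the total length of the isolated points of the
zero scheme of $df$.

\begin{lemma} \label{lem:phase}
For general $\lambda$, we have
$\dim H^n_c(Y,\calF \otimes \calL_{\lambda f}) \geq r\nu(f)$. Equality holds
if $df$ has finitely many zeroes and $\Psi$ vanishes on $\Ybar \setminus Y$.
\end{lemma}
\begin{proof}
We may assume $n>0$. At points of $Y$ where $f$ is smooth, $\Psi$ vanishes by
\cite[1.3.1.2]{laumon}. At an isolated zero $y$ of $df$, the stalk $\Psi_y$
lies in degree $n$ and is the local Fourier transform of the vanishing cycles
of $f$ at $y$ \cite[Lemma~2.1]{fu}. Its dimension is the rank plus the Swan
conductor of those vanishing cycles \cite[2.4.3]{laumon}. By Deligne's Milnor
formula \cite{milnor}, this is $r$ times the length of the zero scheme at
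$y$. Since $y$ is isolated in the support of $\Psi$, this stalk is a direct
summand of $R\Gamma(\Ybar,\Psi)$. Both claims follow.
\end{proof}

\begin{prop} \label{prop:upper}
Let $\Ybar$ be smooth projective of pure dimension $n$. Let $R$ be $p$ times
an effective divisor, such that $|R|$ is base point free and separates
tangent vectors, and put $Y = \Ybar \setminus R$. Suppose that on every
smooth curve mapping to $Y$, the breaks of $\calF$ at each missing point $z$
over $R$ are at most $\ord_z(R) - 3$. Then
\[
\dim H^n_c(Y,\calF) \leq r\,\theta(\Ybar,0,R).
\]
\end{prop}
\begin{proof}
The system $|R|$ defines a finite map, so $Y$ is affine. Write
$R = p \divi(s)$. Since $\calO(R)$ is a $p$-th power, each of its sections
$g$ has a well-defined differential $dg \in \Gamma(\Omega^1(R))$. By
hypothesis these differentials generate $\Omega^1(R)$. So for general $g$,
the zero scheme of $dg$ is finite, misses $R$, and has length
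$\theta(\Ybar,0,R)$. Put $f = g/s^p$. By Lemmas~\ref{lem:degen}
and~\ref{lem:phase}, it suffices to show that $\Psi_y = 0$ for each closed
point $y \in R$. For this we may reduce a lattice modulo a uniformizer, which
does not change breaks, and so take coefficients in a finite field.

Let $(C,o)$ be a smooth pointed curve with a rational function $\lambda$
whose only pole is $o$. Put $C^\circ = C \setminus \{o\}$ and
$\calH = \calF \otimes \calL_{\lambda f}$, and consider the inclusions
\[
Y \times C^\circ \xrightarrow{J_1} \Ybar \times C^\circ
\xrightarrow{J_2} \Ybar \times C, \qquad J = J_2J_1.
\]
By definition, $\Psi_y$ is a filtered colimit of stalks
$(RJ_{2*}J_{1!}\calH)_{(y,o)}$. These are unchanged by a radicial cover of
$C$. So we may assume that $\lambda = \tau^{-p}$, where $\tau$ is regular and
vanishes only at $o$, to order at least $2$. Put $R' = p\divi(s\tau)$. We
claim that
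\begin{equation} \label{eq:clean}
(RJ_*\calH)_z = 0 \quad \text{for each closed point $z \in R'$ with
$dg(z) \neq 0$.}
\end{equation}
The claim applies to all closed points of $R \times C$. It therefore gives
first $J_{1!}\calH = RJ_{1*}\calH$, and then the required vanishing at
$(y,o)$.

To prove the claim, consider a smooth curve $\Gamma$ in $\Ybar \times C$, not
contained in $R'$. Suppose that it meets $R'$ with multiplicity $m$ at a
point where $dg|_\Gamma \neq 0$. Then $p$ divides $m$, we have $m \geq 3$,
and the breaks of $\calF$ there are at most $m-3$. In a local parameter $x$,
\[
\lambda f = x^{-m}(a_0 + a_1x + \cdots), \qquad a_1 \neq 0.
\]
The leading term is Artin--Schreier equivalent to $a_0^{1/p}x^{-m/p}$, and
$m/p < m-1$. So $\calL_{\lambda f}$ has break $m-1$. Hence all breaks of
$\calH|_\Gamma$ and of its dual equal $m-1$, and the rank plus the Swan
conductor equals $rm$.

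Choose a smooth map from a neighborhood of $z$ to $\AAA^n$ whose fibre
through $z$ is such a curve. After \'etale base change and shrinking around
$z$, we may assume that $R'$ is finite flat over the base and that $dg$ is
nowhere zero on the fibres. The sum of rank plus Swan conductor over the
points of $R'$ in a fibre is then constant, being $r$ times the degree of
$R'$ over the base. The Deligne--Laumon theorem
\cite[Th\'eor\`eme~2.1.1]{laumonsc} says that under this condition,
$J_!\calH^\dual$ is universally locally acyclic. The dual of a universally
locally acyclic complex commutes with restriction to fibres \cite[\S 2]{lz}.
Here the dual is $RJ_*\calH$, up to shift and twist. So $(RJ_*\calH)_z$ is
the cohomology of an inertia group acting on a totally wild representation,
which is zero. This proves \eqref{eq:clean}.
\end{proof}

\subsection{Good compactifications}
\label{subsec:good}

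We call $(\Xbar,D)$ \emph{good} if $\Xbar$ is smooth projective of pure
dimension, and $D$ is very ample, with strict normal crossings support and
multiplicities prime to $p$. In this case embed $\Xbar$ in $\PP^N$ so that
$D$ is the section at infinity. Take $M = 2N$, and let
$\phi_1,\dots,\phi_M$ be linear forms on $\AAA^N$, any $N$ of which are
independent. Then $\phi$ is finite on $X$, and $\calT_\omega$ has breaks
bounded by $\gamma D$ by (B1).

For this $\phi$ or any other, let $\widetilde{X} \to X$ be the finite \'etale
cover defined by the equations $u_k^Q - u_k = \phi_k$. Then $\calT_\omega$ is
the pushforward of $\calL_{f_\omega}$, where
\[
f_\omega = \sum_k (t_k u_k^a + \xi_k \phi_k), \qquad
df_\omega = \sum_k (\xi_k - a t_k u_k^{a-1})\, d\phi_k.
\]
Since $\lambda f_\omega = f_{\lambda\omega}$, Lemma~\ref{lem:phase} gives
\begin{equation} \label{eq:crit}
\mu(X,\calF) \geq r\,Q^{-M} \nu(f_\omega) \qquad \text{for general $\omega$}.
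\end{equation}

\begin{lemma} \label{lem:lower}
If $(\Xbar,D)$ is good, then
$\mu(X,\calF) \geq r\,\theta(\Xbar,D_{\red},\gamma D)$.
\end{lemma}
\begin{proof}
Let $\pi: \widehat{X} \to \Xbar$ be the pullback, along
$\Xbar \hookrightarrow \PP^M$, of the map
\[
\PP^M \to \PP^M, \qquad (U_0 : U_k) \mapsto (U_0^Q : U_k^Q - U_0^{Q-1}U_k).
\]
It is finite flat of degree $Q^M$ and compactifies $\widetilde{X}$. Each
$d\phi_k$ is a section of $\Omega^1(\log D_{\red})(D)$, and
$Q\divi(U_0) = \pi^*D$. So $df_\omega$ is a section of the vector bundle
\[
V = \pi^*\bigl(\Omega^1(\log D_{\red})(D)\bigr) \otimes
\calO\bigl((a-1)\divi(U_0)\bigr),
\]
whose top Chern number is $Q^M\theta(\Xbar,D_{\red},\gamma D)$. By
\eqref{eq:crit}, it suffices to show that for general $\omega$ this section
has finitely many zeroes, all in $\widetilde{X}$. On $\widetilde{X}$ the
sections $df_\omega$ generate $V$, so a general one has finitely many zeroes
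there.

Let $z$ be a point of an open stratum $W$ of $D_{\red}$. At most $N-1$ of the
forms $\phi_k$ vanish at $z$, and the others span all linear forms. For those
others, $U_k$ is nonzero above $z$. So at a point above $z$, the values of
the $df_\omega$ include, up to a fixed nonzero factor, the value of $dl$ in
$\Omega^1(\log D_{\red})(D)$ for every linear form $l$ on $\AAA^N$.

Trivialize $\calO(D)$ by a form $l_0$ not vanishing at $z$. Then these values
include $dl_0/l_0$ and all the $d(l/l_0)$. The former has a nonzero residue,
because the multiplicities of $D$ are prime to $p$. The latter have no
residues, and they span the cotangent space of $W$. So vanishing at a given
point above $W$ imposes at least $\dim W + 1$ linear conditions on $\omega$.
A general $df_\omega$ therefore has no zero above $W$.
\end{proof}

Proposition~\ref{prop:upper} loses a bounded amount in the ramification. We
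remove this loss by passing to tame covers of large degree. These introduce
new strata, which Lemma~\ref{lem:lower} allows us to subtract off.

\begin{theorem} \label{thm:euler}
If $(\Xbar,D)$ is good and $\calF$ has breaks bounded by $\gamma D$, then
\[
\mu(X,\calF) = r\,\theta(\Xbar,D_{\red},\gamma D).
\]
\end{theorem}
\begin{proof}
We may assume that $\Xbar$ is connected of dimension $n>0$. Let $D_i$ be the
components of $D$, and choose $k \geq 1$ so that all $kD \pm D_i$ are very
ample. Choose $n+1$ general members of each of the systems $|D|$, $|kD+D_i|$,
$|kD-D_i|$, and let $B$ be their sum. Then $E = D_{\red} + B$ has strict
normal crossings. Write $E = \sum E_\alpha$, where $E_\alpha$ runs over the
$D_i$ and the chosen members.

Given $z \in \Xbar$, each of our systems has a chosen member missing $z$.
Moreover, each $2kD - E_\alpha$ is linearly equivalent to a sum of members of
these systems. So $|2kD|$ contains a divisor supported on $E$ which agrees
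with $E_\alpha$ near $z$, and another one supported on $E$ which misses $z$.
In particular, $E_\alpha$ has a local equation at $z$ which is a unit on
$X^\circ = \Xbar \setminus E$.

Let $m \geq 2k$ be prime to $p$. Let $Y \to X^\circ$ be the cover obtained by
adjoining $m$-th roots of a basis of the units modulo constants, and let
$\pi: \Ybar \to \Xbar$ be the normalization. By the previous paragraph, $\pi$
is \'etale locally given by extracting $m$-th roots of local equations of the
$E_\alpha$. So $\Ybar$ is smooth. For $G$ an integer combination of the
$E_\alpha$, the divisor $G' = \pi^*G/m$ is integral, and linearly equivalent
$G$ give linearly equivalent $G'$.

It follows that $|D'|$ and $|B'|$ are base point free, and that $|2kD'|$
supplies local equations for the $E'_\alpha$ at every point. The
differentials of these equations, together with the pullback of
$\Omega^1_{\Xbar}$, span $\Omega^1_{\Ybar}$. As $mD' = \pi^*D$, the system
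$|dD'|$ separates tangent vectors for all $d \geq m$. Let $d$ be the least
multiple of $p$ with $d \geq m\gamma+3$, and put $R = dD' + 2pB'$. Then
Proposition~\ref{prop:upper} applies to $\pi^*(\calF \otimes \calT_\omega)$,
and gives
\[
\mu(Y,\pi^*\calF) \leq r\,\theta(\Ybar,0,R).
\]

We evaluate the left side. On $X^\circ$, the sheaf
$\pi_*\overline{\QQ}_\ell$ is a sum of tensor products of Kummer sheaves
attached to units. Twisting by the Kummer sheaf of a unit $v$ does not change
$\chi_c$; to see this, push forward along $v$ and apply the
Grothendieck--Ogg--Shafarevich formula. Hence
$\mu(Y,\pi^*\calF) = \deg(\pi)\,\mu(X^\circ,\calF)$. For each set $I$ of
chosen members, let $\Xbar_I$ be their intersection and put
$X_I = \Xbar_I \cap X$, so that $X_\emptyset = X$. By inclusion-exclusion,
\[
\mu(X^\circ,\calF) = \sum_I \mu(X_I,\calF).
\]

On the right side, we have $R = (d/m)\pi^*D + (2p/m)\pi^*B$ and
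\[
c(\Omega^1_{\Ybar}) = \pi^*\Bigl(c(\Omega^1_{\Xbar}(\log E))
\prod_\alpha (1 - E_\alpha/m)\Bigr).
\]
So $\theta(\Ybar,0,R)/\deg(\pi)$ tends to $\theta(\Xbar,E,\gamma D)$ as
$m \to \infty$. Using \eqref{eq:adj} repeatedly, we conclude that
\[
\sum_I \mu(X_I,\calF) \leq r \sum_I \theta(\Xbar_I, D_{\red}, \gamma D).
\]
Each nonempty $\Xbar_I$ forms a good pair with the restriction of $D$. By
Lemma~\ref{lem:lower}, the opposite inequality holds term by term. So
equality holds for every $I$, in particular for $I = \emptyset$.
\end{proof}

\subsection{Smooth affine varieties}

In the absence of a good compactification, we can still find the leading
term.

\begin{prop} \label{prop:degree}
Let $X \subseteq \AAA^N$ be smooth and closed, of pure dimension $n$ and
degree $\delta$. Let $D$ be the section at infinity of its projective
closure, and let $\phi: X \to \AAA^n$ be a general linear projection. If
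$\calF$ has breaks bounded by $\gamma D$, then
\[
r\delta(\gamma-1)^n \leq \mu(X,\calF)
\leq r\delta\bigl(\gamma + (p+3)\delta^2\bigr)^n.
\]
\end{prop}
\begin{proof}
We may assume $n>0$. The projection extends to a finite, generically \'etale
map $\Xbar \to \PP^n$ of degree $\delta$, which pulls $H$ back to $D$. The
characteristic polynomial of a further general linear form $y$ has nonzero
discriminant. This discriminant defines a divisor $\Delta$ in $\PP^n$ of
degree $\delta(\delta-1)$, and $\phi$ is \'etale over
$U = \PP^n \setminus (H+\Delta)$.

The function $f_\omega$ is pulled back from the $(u_1,\dots,u_n)$-space.
There its critical scheme has length $(a-1)^n$, and lies over $U$ for general
$\omega$. So $\nu(f_\omega) \geq \delta(a-1)^n$, and \eqref{eq:crit} gives
the lower bound.

Let $C \to U$ be a smooth curve with a missing point $z$, and let $x_i$ be a
homogeneous coordinate on $\PP^n$ which is nonzero at $z$. The cover of $C$
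induced by $\phi$ is generated by $y/x_i$. This element is integral at $z$,
and its discriminant has order $\ord_z(\Delta)$. By the
conductor-discriminant formula, the number $\beta$ in (B2) is at most
$\ord_z(\Delta)$. Hence $\phi_*(\calF \otimes \calT_\omega)$, which has rank
$r\delta Q^n$ on $U$, has breaks at most $\gamma\ord_z(H) + \ord_z(\Delta)$.

Let $d_1$ and $d_2$ be the least multiples of $p$ with $d_1 \geq \gamma+3$
and $d_2 \geq 4$. Then Proposition~\ref{prop:upper} applies on $\PP^n$ with
$R = d_1H + d_2\Delta$. The degree $d$ of $R$ is at most
$\gamma + (p+3)\delta^2$, and
\[
\theta(\PP^n,0,R) = \frac{(d-1)^{n+1} + (-1)^n}{d} \leq d^n.
\]
So $\mu(\phi^{-1}(U),\calF) \leq r\delta d^n$. Finally, the complement of
$\phi^{-1}(U)$ is a union of smooth affine strata of dimension less than $n$.
For general $\omega$ they have no $H^n_c$, by Lemma~\ref{lem:generic}.
Excision now gives $\mu(X,\calF) \leq \mu(\phi^{-1}(U),\calF)$.
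\end{proof}

\section{Cohomology over finite fields}
\label{sec:main}

We return to isocrystals over $\FF_q$. In constructing examples we may work
over a finite extension. Indeed, pushing forward to $\FF_q$ preserves bounds
on breaks, and multiplies the rank and all multiplicities of weights by the
degree of the extension.

\subsection{Rigid Weil II with defects}

For an isocrystal $\calE$ with pointwise weights $\leq w$, let $\|\calE\|_w$
be the largest of the masses $\|\calE_x\|_w$ of its fibres, where weights at
$x$ are taken relative to the residue field. On a smooth connected variety,
all fibres have the same mass by (F2). If $\calE$ is pure of weight $w$, then
$\|\calE\|_w = \rank \calE$.

\begin{theorem} \label{thm:main}
Let $X$ be a variety of dimension $n$ over $\FF_q$, with $\Xbar$ and $D$ as
in Section~\ref{subsec:intro}. Let $b>1$, and let $\calE$ be an isocrystal on
$X$ with weights $\leq w$ and breaks bounded by $bD$. Then $H^i_c(X,\calE)$
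has weights $\leq w+i$. Moreover, the sums over its eigenvalues
\[
M_i = \sum_\alpha \bigl(1 + b(w+i-\wt(\alpha))\bigr)
\]
satisfy the following bounds.
\begin{enumerate}
\item[(a)] If $(\Xbar,D)$ is good in the sense of Section~\ref{subsec:good},
then
\[
\sum_i (b-1)^{i-n} M_i \leq
c_n\bigl(\Omega^1_{\Xbar}(\log D_{\red})(bD)\bigr)\,\|\calE\|_w.
\]
The constant is optimal for every $b$, and is attained if $b$ is admissible.
\item[(b)] If $X$ is smooth and closed in $\AAA^N$, of pure dimension $n$ and
degree $\delta$, and $D$ is the section at infinity of its projective
closure, then
\[
\sum_i (b-1)^{i-n} M_i \leq \delta\bigl(b+(p+3)\delta^2\bigr)^n\,\|\calE\|_w.
\]
The constant cannot be replaced by one smaller than $\delta(b-1)^n$.
\item[(c)] In general, there is a constant $A$ depending only on $(\Xbar,D)$
such that for $b \geq 2$,
\[
M_i \leq A\, b^{\min\{i,\,2n-i\}}\,\|\calE\|_w.
\]
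\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is Weil II; it follows from (F2) and excision.

In (a) and (b), we may extend $\FF_q$ and treat each component separately, so
we assume that $X$ is geometrically connected. The left side is
$(b-1)^{-n}S_w(\calE)$, which is subadditive in $\calE$, while $\|\calE\|_w$
is additive. So we may assume that $\calE$ is pure of some weight $v \leq w$.
We have
\[
S_w(\calE) \leq (1+b(w-v))\,S_v(\calE), \qquad
\|\calE\|_w = (1+b(w-v)) \rank\calE,
\]
so we may also assume that $v=w$.

Take an admissible $\gamma \geq b$, and take $\phi$ as in
Theorem~\ref{thm:euler} or Proposition~\ref{prop:degree}. By
Proposition~\ref{prop:reduce}, the left side is at most
$\mu(X,\calE) = \mu(X,\calF)$, where $\calF$ is the companion of $\calE$. By
Lemma~\ref{lem:breaks}, $\calF$ has breaks bounded by $\gamma D$. Now apply
Theorem~\ref{thm:euler} or Proposition~\ref{prop:degree}, and let $\gamma$
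decrease to $b$.

For the optimality claims, take an admissible $\gamma \leq b$ and
$\calE = \calT_\omega$ with $\omega$ general. This is pure of weight $0$ with
breaks bounded by $bD$, and $M_n/\rank\calE = \mu(X,\overline{\QQ}_\ell)$.
This number equals $\theta(\Xbar,D_{\red},\gamma D)$ in case (a), and is at
least $\delta(\gamma-1)^n$ in case (b). Let $\gamma$ increase to $b$, or take
$\gamma=b$ if $b$ is admissible.

For (c), partition the reduced scheme of $X$ into smooth connected affine
subvarieties $Z$, and embed each as a closed subvariety of an affine space
$\AAA^N$. On the closure of $Z$ in $\Xbar \times \PP^N$, the support of $D$
lies in that of the hyperplane $H$ at infinity. So there is a constant
$\kappa \geq 1$ such that $\ord_z(D) \leq \kappa\ord_z(H)$ for all curves
mapping to $Z$. Apply (b) to $\calE|_Z$ with $\kappa b$ in place of $b$. This
substitution increases each mass, by a factor of at most $\kappa$. With
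$d = \dim Z$, we obtain
\[
\|H^i_c(Z,\calE)\|_{w+i} = O(b^{2d-i})\,\|\calE\|_w,
\]
with an implied constant independent of $b \geq 2$ and of $\calE$. This
cohomology vanishes unless $d \leq i \leq 2d$, and in that range
$2d-i \leq \min\{i,2n-i\}$. Excision in rigid cohomology completes the proof.
\end{proof}

Since $\Omega^1_{\PP^n}(\log H) \cong \calO(-1)^n$, part (a) includes
\eqref{eq:affine}.

\begin{remark}
For $X$ smooth and $\calE$ of weights $\geq w$, Poincar\'e duality turns
Theorem~\ref{thm:main} into bounds for the amounts by which the weights on
$H^i(X,\calE)$ exceed $w+i$. Thus both halves of \cite[Theorem~6.6.2]{ked}
are sharpened.

The hypothesis on breaks serves only to name a parameter. On a smooth
variety, every isocrystal satisfies it for some $b$, by
Lemma~\ref{lem:breaks} and the corresponding fact for lisse sheaves
\cite[\S 3]{ek}. On a singular variety, the proof of (c) uses only bounds on
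the smooth strata $Z$, and these again always exist.
\end{remark}

\begin{cor} \label{cor:circle}
Let $n \geq 1$ and $b \geq 2$. Let $\calE$ be pure of weight $w$ and rank
$r$, with breaks bounded by $bD$. Then the sum of the defects of all
eigenvalues on $H^*_c(X,\calE)$ is $O(rb^{n-1})$. So is the number of zeroes
and poles of $\iota L(X,\calE,T)$ off the circle $|T| = q^{-(w+n)/2}$. The
implied constants depend only on $(\Xbar,D)$. For $(\Xbar,D) = (\PP^n,H)$,
the number of such zeroes and poles is at most $r(b-1)^{n-1}$.
\end{cor}
\begin{proof}
The sum of the defects in degree $i$ is at most $M_i/b$. By the trace
formula, a zero or pole off the circle comes from an eigenvalue with
$(i,j) \neq (n,0)$. Defects are integers, so there are at most
$M_n/b + \sum_{i \neq n} M_i$ such eigenvalues. Now apply
Theorem~\ref{thm:main}(c). On $\AAA^n$, each such eigenvalue contributes at
least $b-1$ to the left side of \eqref{eq:affine}.
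\end{proof}

In particular, for \emph{any} polynomial of degree $d \geq 2$ in $n$
variables, the $L$-function of the associated exponential sums has at most
$(d-1)^{n-1}$ zeroes and poles off the circle $|T| = q^{-n/2}$.

\subsection{A converse on affine space}

It remains to show that \eqref{eq:affine} is the only constraint. We first
construct extremal examples on the line.

\begin{lemma} \label{lem:slope}
For each rational $\sigma>0$, there is a nonzero pure lisse sheaf on
$\AAA^1$, over a finite extension of $\FF_q$, whose breaks at $\infty$ all
equal $1+\sigma$.
\end{lemma}
\begin{proof}
Choose a power $Q>1$ of $p$ so that $Q\sigma = e/k$, with $p$ dividing $e$
but not $k$. Put $m = e+k$, which is prime to $p$. Take the Kloosterman sheaf
attached to $k$ distinct multiplicative characters of order dividing $m$. It
is pure, its breaks at $\infty$ equal $1/k$, and its monodromy at $0$ is the
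direct sum of those characters \cite[4.1.1, 7.4.1]{katzgauss}. Its pullback
by $x \mapsto x^m$ thus extends to a pure lisse sheaf on $\AAA^1$ with all
breaks $m/k = 1+Q\sigma$. Now apply (B3).
\end{proof}

\begin{lemma} \label{lem:extremal}
Let $b>1$ be rational and let $j \geq 0$ be an integer. There is a pure
isocrystal on $\AAA^1$, of some rank $r>0$ and with breaks at most $b$, for
which $H^2_c = 0$ and $H^1_c$ has exactly $r(b-1)/(1+bj)$ eigenvalues, all of
defect $j$.
\end{lemma}
\begin{proof}
Put $b' = b/(b-1)$. By Lemma~\ref{lem:slope} and a constant twist, there is a
lisse sheaf $\calN$ on $\AAA^1$ of some rank $e>0$, pure of weight $0$, with
all breaks $b'$. Let $\calK$ be the middle extension to $\AAA^1$ of the
Kloosterman sheaf of rank $j+1$ with trivial characters. It has weight $j$,
and breaks $1/(j+1)$ at $\infty$. At $0$ it has a single unipotent block, so
its stalk there has dimension $1$ and weight $0$ \cite[7.4.1]{katzgauss}. Put
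$\calA = \calK \otimes \calN$.

All breaks of $\calA$ at $\infty$ equal $b'>1$. So the Fourier transform of
$\calA[1]$ is $\calF[1]$, with $\calF$ lisse on $\AAA^1$, pure of weight
$j+1$, and of rank
\[
r = e(j+1)b' - e = e\,\frac{1+bj}{b-1}.
\]
By stationary phase \cite[2.3.3.1, 2.4.3]{laumon}, each break of $\calF$ at
$\infty$ is either $0$, coming from the tame singularity of $\calA$ at the
origin, or $b'/(b'-1) = b$. By Fourier inversion, $H^2_c(\calF) = 0$ and
$H^1_c(\calF) \cong \calA_0(-1)$. The latter has dimension $e$ and weight
$2$, hence defect $j$.

Now take a companion isocrystal of $\calF$. Its breaks are at most $b$ by
Lemma~\ref{lem:breaks}. Its $H^2_c$ is pure of weight $j+3$, while its
$H^1_c$ has weights $\leq j+2$. So there is no cancellation in its
$L$-function, and it has the same eigenvalues as $\calF$ in each degree.
\end{proof}

\begin{theorem} \label{thm:converse}
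Let $n \geq 1$ and let $b>1$ be rational. Let $m_{ij}$, for
$n \leq i \leq 2n$ and $j \geq 0$, be nonnegative rational numbers, almost
all zero. Then the following are equivalent.
\begin{enumerate}
\item[(a)] There is a nonzero pure isocrystal $\calE$ on $\AAA^n$, with
breaks bounded by $bH$, such that $H^i_c(\AAA^n,\calE)$ has exactly
$m_{ij}\rank\calE$ eigenvalues of defect $j$, for all $i$ and $j$.
\item[(b)] We have $m_{2n,j} = 0$ for $j>0$, and
\[
\sum_{i,j} (1+bj)\,(b-1)^{i-2n}\, m_{ij} \leq 1.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a). The space $H^{2n}_c(\calE)$ is dual to $H^0(\calE^\dual)(n)$, so
its eigenvalues have defect $0$. The inequality is
Theorem~\ref{thm:main}(a).

Conversely, the arrays satisfying (a) are closed under rational convex
combinations: twist the isocrystals to weight $0$ and form direct sums with
suitable multiplicities. So it suffices to realize the zero array, and the
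arrays with one nonzero entry for which equality holds in (b). The zero array
is realized by $\calL_{x_1}$, and the array with $m_{2n,0} = 1$ by the
trivial isocrystal.

For $i<2n$, form the external tensor product of the isocrystal of
Lemma~\ref{lem:extremal} for the given $j$, of $2n-i-1$ copies of the one for
$j=0$, and of $i-n$ trivial isocrystals on $\AAA^1$. By (B1), its breaks are
bounded by $bH$. By the K\"unneth formula, its cohomology lies in degree $i$
and has defect $j$, with $m_{ij} = (b-1)^{2n-i}/(1+bj)$, as required.
\end{proof}

\end{document}
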